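\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\nw}{\mathtt{NW}}
\newcommand{\opt}{\mathtt{opt}}

\title{Envy-freeness up to any item with few donations:\\ The virtue of stopping early}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allocations that are envy-free up to any item (EFX) may fail to exist unless some items are donated. For $n$ agents, $n-2$ donations are known to suffice, and the sublinear bounds in the literature on general instances require approximate EFX. We show that, for arbitrary monotone valuations, it suffices to donate a single minimal envied set. In particular, if every bundle owes its value to at most $k$ of its items, then there is an exact EFX allocation that donates at most $k$ items, whatever the numbers of agents and items. Some donation is necessary already for $k=3$. If the valuations are also subadditive, the allocation can keep half of the optimal Nash welfare of the instance with $k$ items withheld. For $m$ items and additive valuations with values in $[1,\gamma]$, we obtain exact EFX with at most $\gamma m/n+1$ donations and, for large $n$, almost half of the optimal Nash welfare. Our results do not settle the existence of complete EFX allocations for additive valuations, and they do not give a sublinear bound for all instances.
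\end{abstract}

\section{Introduction}

An allocation of indivisible items is envy-free up to any item (EFX) if no agent prefers a proper subset of another agent's bundle to her own bundle~\cite{CKM,PR}. Whether all items can be allocated in this way is a central question of fair division. It remains open for additive valuations, and it has recently been answered negatively for monotone valuations~\cite{counter}.

Caragiannis, Gravin, and Huang~\cite{CGH} proposed to leave some items unallocated, as donations to a charity. They proved that, for additive valuations, this permits EFX together with half of the optimal Nash welfare. Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS} then bounded the number of donations by $n-1$, where $n$ is the number of agents. The bound has since been lowered to $n-2$~\cite{BCFF,Mahara}.

A small example shows where donations come from. Three agents divide six items. Each agent can use two items, and values a bundle at the sum of its two best items.
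\begin{center}
\begin{tabular}{l|cccccc}
 & $p$ & $q$ & $r$ & $s$ & $t$ & $u$\\\hline
Dana & 6&3&3&1&1&1\\
Eli & 3&5&1&2&2&1\\
Fay & 4&1&5&1&2&2
\end{tabular}
\end{center}
Suppose that Dana holds $s$, Eli holds $q$, and Fay holds $r$. Dana prefers the unallocated item $p$ to her own. The usual remedy is an exchange, in which she takes $p$ and returns $s$. Now nobody envies the unallocated set $\{s,t,u\}$, so the exchanges stop with three donated items.

The last exchange can also be carried out the other way around. Dana keeps $s$, receives $t$ and $u$ as well, and $p$ is donated. She is no worse off than before the exchange. Nobody envies her bundle, because this is exactly the condition under which the exchanges stop. The allocation is EFX and donates one item.

\paragraph{Counting the donated items.}
The known lower bound on the number of donations is one, while the upper bound grows linearly with the population. This leads to the question that we study.
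\begin{quote}
When does exact EFX require only a number of donations that is independent of the number of agents?
\end{quote}

\paragraph{Our results.}
Call a set \emph{envied} if some agent prefers it to her bundle. For arbitrary monotone valuations, we construct an EFX allocation whose donated items form one inclusion-minimal envied set of an earlier EFX allocation (Theorem~\ref{thm:main}). It follows that every instance has a complete EFX allocation after one suitably chosen agent is duplicated.

The theorem is most useful when minimal envied sets are small. Say that a valuation has \emph{demand at most $k$} if every bundle contains at most $k$ items that together are as valuable as the whole bundle. Complementarities among these items are allowed. For such valuations, \emph{$k$ donations suffice for exact EFX, for every number of agents and items}, and the allocation can be computed in polynomial time for fixed $k$ (Theorem~\ref{thm:demand}). The counterexample in~\cite{counter} has demand three, so the bound cannot be zero for any $k\ge3$.

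Few donations are also compatible with efficiency. For subadditive valuations of demand at most $k$, we retain half of the optimal Nash welfare of the instance from which $k$ items have been withheld. Under a mild condition on the values, this gives a fraction of the original optimum that tends to $1/2$, which is best possible (Theorem~\ref{thm:nash}).

Additive valuations do not have bounded demand, but the main theorem applies to them too. If all values lie in $[1,\gamma]$, then $\gamma m/n+1$ donations suffice, where $m$ is the number of items, again with a Nash welfare guarantee that tends to $1/2$ (Theorem~\ref{thm:additive}). This is a constant number of donations when $\gamma$ and $m/n$ are bounded.

\paragraph{Techniques.}
The exchange step in our algorithm is due to Chaudhury et al.~\cite{CKMS}. They continue until the unallocated set is not envied, and then shrink that set using cycles in a graph on the agents. Such a cycle may need one unallocated item for every agent on it, which is the source of the linear bound. Our new ingredient is the stopping rule from the example. It needs no graph, and its analysis is short.

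The rule needs an envied set to start with. We show that this is a real restriction: even for demand two, there are EFX allocations that cannot be improved to fewer than $n/2-1$ donations without hurting some agent (Theorem~\ref{thm:lower}). To obtain welfare guarantees, we therefore withhold a small set of items at the outset and release it only after an efficient allocation has been found.

\paragraph{Significance.}
To our knowledge, this is the first bound on donations for exact EFX that is independent of both the number of agents and the number of distinct valuations, in a class where complete EFX allocations can fail to exist. It also constrains lower bounds. An instance that forces $d$ donations must contain an agent whose demand is at least $d$, so no construction from gadgets of bounded demand can force a growing number. On the other hand, minimal envied sets can be large in general, and we do not improve the worst-case bound of $n-2$.

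\subsection{Related work}

\paragraph{Existence of EFX.}
Complete EFX allocations exist for two agents or identical valuations~\cite{PR}, and for three additive agents~\cite{CGM}. They also exist when each agent values a bundle at the sum of its two best items~\cite{BMP}, which is a special case of demand two. Akrami et al.~\cite{counter} give an instance with three agents and eight items that has none. For any number of additive agents, complete $1/\sqrt2$-approximate EFX allocations have recently been announced~\cite{HV}.

\paragraph{Few donations.}
Berger et al.~\cite{BCFF} and Mahara~\cite{Mahara} prove the bound $n-2$, the latter for all monotone valuations. For $(1-\varepsilon)$-approximate EFX and additive valuations, Chaudhury et al.~\cite{rainbow} introduced the rainbow cycle number and obtained a sublinear bound. After several improvements, including~\cite{AACGMM}, Sivashankar~\cite{Siv} reached $O(\sqrt{n/\varepsilon})$, the limit of that reduction. These results cover all additive valuations but relax EFX, whereas ours keep EFX exact but restrict the valuations.

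\paragraph{Nash welfare.}
Barman and Suzuki~\cite{BS} extend the factor $1/2$ of~\cite{CGH} to subadditive valuations, and we use their theorem as a black box. Caragiannis et al.~\cite{CGH} conjectured that adding an item never lowers the best Nash welfare of a complete EFX allocation. Chaudhury, Garg, and Mehlhorn~\cite{CGM} refuted this, using a partial EFX allocation that no complete one dominates. Our Theorem~\ref{thm:lower} gives an obstruction of the same kind that grows with $n$. Lemma~\ref{lem:reserve} shows that, for demand at most $k$, a form of monotonicity survives at the cost of $k$ donations.

\subsection{Roadmap}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:lower} the lower bound. The algorithm and its consequences for bounded demand appear in Section~\ref{sec:main}. Section~\ref{sec:nash} treats Nash welfare, and Section~\ref{sec:additive} treats additive valuations. Section~\ref{sec:open} lists open problems.

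\section{Preliminaries}\label{sec:prelim}

There are $n$ agents, indexed by $[n]=\{1,\ldots,n\}$, and a set $\M$ of $m$ items. Agent $i$ has a valuation $v_i:2^{\M}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. All valuations are \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. A valuation is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$.

An \emph{allocation} $\X=(X_1,\ldots,X_n)$ consists of pairwise disjoint bundles. Its \emph{donated set} is $D(\X)=\M\setminus\bigcup_iX_i$, and it is \emph{complete} if $D(\X)=\emptyset$. An allocation $\Z$ \emph{dominates} $\X$ if $v_i(Z_i)\ge v_i(X_i)$ for every $i$.

Agent $i$ \emph{envies} a set $S$ in $\X$ if $v_i(S)>v_i(X_i)$. The set is \emph{envied} if some agent envies it. It is a \emph{minimal envied set} if, in addition, none of its proper subsets is envied by any agent. We use two immediate facts throughout. A subset of an unenvied set is unenvied. A set that is unenvied in $\X$ is unenvied in every allocation that dominates $\X$.

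An allocation is \emph{EFX} if $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$, including items of value zero. Equivalently, no proper subset of a bundle is envied.

The \emph{Nash welfare} of $\X$ is $\nw(\X)=(\prod_i v_i(X_i))^{1/n}$. We write $\opt(S)$ for the largest Nash welfare of an allocation that uses only items of $S$.

\begin{definition}[Demand]
A valuation $v$ has \emph{demand at most $k$} if every set $S$ has a subset $T$ with $|T|\le k$ and $v(T)=v(S)$.
\end{definition}

Examples include the sum of the $k$ best item values, weighted rank functions of matroids of rank at most $k$, and coverage functions with at most $k$ features. Another example is an arbitrary monotone preference of an agent who can use at most $k$ items.

\begin{claim}\label{cl:small}
If all valuations have demand at most $k$, then every minimal envied set has at most $k$ items.
\end{claim}
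\begin{proof}
Suppose that agent $i$ envies a minimal envied set $Y$. Some $T\subseteq Y$ with $|T|\le k$ has $v_i(T)=v_i(Y)$. Then $T$ is envied, so $T=Y$.
\end{proof}

\begin{claim}\label{cl:find}
A minimal envied subset of a given envied set can be found with $O(nm)$ value queries.
\end{claim}
\begin{proof}
Scan the items once, and delete an item whenever the remaining set is still envied. Let $Y$ be the result. For each $g\in Y$, the set $Y\setminus\{g\}$ is contained in the unenvied set that was tested when $g$ was scanned. Hence no proper subset of $Y$ is envied.
\end{proof}

\section{A lower bound for improving a given allocation}\label{sec:lower}

A natural plan is to start from an efficient EFX allocation and reduce its donations without lowering anyone's value. We first show that this plan cannot give a sublinear bound, even for very simple valuations.

\begin{theorem}\label{thm:lower}
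For every even $n\ge4$, there are $n$ submodular valuations of demand at most two and an EFX allocation $\X$ such that every EFX allocation dominating $\X$ donates at least $n/2-1$ items.
\end{theorem}
\begin{proof}
Let $q=n/2$, with indices taken modulo $q$. For each $i$ there are agents $a_i,b_i$ and items $t_i,h_i,e_i$. There are also $q-1$ further items, called tokens. Each agent values a bundle at the sum of its two best items, which is a submodular valuation of demand at most two. The item values are as follows, and all unlisted values are zero:
\[
\begin{array}{llll}
a_i: & t_i\mapsto1, & h_i\mapsto1, & e_i\mapsto3;\\
b_i: & e_i\mapsto7, & t_{i+1}\mapsto6, & \text{each token}\mapsto2.
\end{array}
\]
In $\X$, agent $a_i$ gets $\{t_i,h_i\}$ and agent $b_i$ gets $\{e_i\}$. The only nonempty proper subsets of bundles are $\{t_i\}$ and $\{h_i\}$. Nobody envies these, so $\X$ is EFX.

Let $\Z$ be an EFX allocation that dominates $\X$. To have value at least $2$, agent $a_i$ needs $e_i$ or both $t_i$ and $h_i$. To have value at least $7$, agent $b_i$ needs $e_i$, or $t_{i+1}$ together with a token.

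Suppose that some $b_i$ does not hold $e_i$. Then she holds $t_{i+1}$ and a token. This forces $a_{i+1}$ to hold $e_{i+1}$, so $b_{i+1}$ does not hold $e_{i+1}$. Continuing around the cycle, all $q$ agents $b_j$ need a token, which is impossible.

Thus every $b_i$ holds $e_i$, and every $a_i$ holds $t_i$ and $h_i$ and has value exactly $2$. Since $a_i$ envies $\{e_i\}$, EFX forces the bundle of $b_i$ to be exactly $\{e_i\}$. If $a_i$ held a token $g$, then $\{t_i,g\}$ would be a proper subset of her bundle, worth $8>7$ to $b_{i-1}$. Hence all $q-1$ tokens are donated.
\end{proof}

\section{Main algorithm}\label{sec:main}

In the allocation $\X$ of Theorem~\ref{thm:lower}, nobody envies the donated set. Algorithm~\ref{alg} never enters such a state. Each round prepares an exchange between an agent and the donated set, and executes it only if the new donated set would still be envied. Otherwise the agent receives what would have been donated, and the set that she would have received is donated instead.

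\begin{algorithm}[ht]
\KwIn{an EFX allocation $\X$ in which $D(\X)$ is envied.}
\KwOut{an EFX allocation $\Z$.}
\While{\textup{true}}{
Let $Y\subseteq D(\X)$ be a minimal envied set in $\X$, and let $a$ be an agent who envies it\;
$B\gets X_a\cup(D(\X)\setminus Y)$\;
Let $\X'$ be $\X$ with $X_a$ replaced by $Y$, so that $D(\X')=B$\;
\eIf{$B$ is envied in $\X'$}{$\X\gets\X'$\;}
{\KwRet{the allocation $\Z$ obtained from $\X$ by replacing $X_a$ with $B$}\;}
}
\caption{Computes an EFX allocation that donates one minimal envied set.}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
At the start of every round, $\X$ is EFX, it dominates the input, and $D(\X)$ is envied. In every round, $\X'$ is EFX and dominates $\X$. The algorithm terminates.
\end{lemma}
\begin{proof}
The first sentence holds in the first round. Suppose that it holds in some round. Then $Y$ and $a$ exist. Passing from $\X$ to $\X'$ strictly raises the value of $a$ and changes no other value, so $\X'$ dominates $\X$.

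Proper subsets of the unchanged bundles are unenvied in $\X$ because $\X$ is EFX. Proper subsets of $Y$ are unenvied in $\X$ by minimality. All these sets remain unenvied in $\X'$, so $\X'$ is EFX. A further round begins only if $D(\X')$ is envied in $\X'$, which completes the induction.

The sum of the agents' values strictly increases from one round to the next. Since there are finitely many allocations, the algorithm terminates.
\end{proof}

\begin{theorem}\label{thm:main}
For arbitrary monotone valuations, Algorithm~\ref{alg} returns an EFX allocation $\Z$ that dominates its input. The donated set $D(\Z)$ is a minimal envied set in the EFX allocation held at the start of the last round. No proper subset of $D(\Z)$ is envied in $\Z$.
\end{theorem}
\begin{proof}
Let $\X,\X',Y,B,a$ be as in the last round. By construction, $Z_a=B$ and $D(\Z)=Y$. Since $B\supseteq X_a$, the allocation $\Z$ dominates $\X$, and therefore dominates the input. Proper subsets of $Y$, and proper subsets of the bundles $Z_i=X_i$ with $i\ne a$, are unenvied in $\X$. They are thus unenvied in $\Z$.

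It remains to consider $B$. Every agent $i\ne a$ has the same bundle in $\Z$ as in $\X'$, and the stopping condition says that she does not envy $B$ in $\X'$. Agent $a$ holds $B$ in $\Z$. Hence neither $B$ nor any of its subsets is envied in $\Z$, and $\Z$ is EFX.
\end{proof}

The two possible outcomes of the last round can be combined.

\begin{corollary}\label{cor:clone}
Every instance with monotone valuations has an agent $a$ such that, after adding one more agent with valuation $v_a$, a complete EFX allocation exists.
\end{corollary}
\begin{proof}
If all valuations are identically zero, every allocation is EFX. Otherwise, run Algorithm~\ref{alg} from the empty allocation. In the last round, give $B$ to $a$, give $Y$ to the new agent, and give $X_i$ to each $i\ne a$. This allocation is complete. All its values are at least the corresponding values in $\X$, with the new agent compared to $a$. So no proper subset of $Y$ or of any $X_i$ is envied. Finally, $B$ is unenvied in $\X'$, which shows that neither the new agent nor any $i\ne a$ envies it.
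\end{proof}

For bounded demand, it is enough that some agent likes the donated set as much as her own bundle.

\begin{lemma}\label{lem:reserve}
Suppose that all valuations have demand at most $k$. Let $\X$ be an EFX allocation with $v_s(D(\X))\ge v_s(X_s)$ for some agent $s$. Then some EFX allocation dominates $\X$ and donates at most $k$ items.
\end{lemma}
\begin{proof}
Choose $C\subseteq X_s$ with $|C|\le k$ and $v_s(C)=v_s(X_s)$. Replacing $X_s$ by $C$ changes nobody's value and preserves EFX. Let $D\supseteq D(\X)$ be the resulting donated set.

If $D$ is envied, run Algorithm~\ref{alg}, and apply Theorem~\ref{thm:main} and Claim~\ref{cl:small}. Otherwise, give $D$ to $s$ and donate $C$. Since $v_s(D)\ge v_s(X_s)$, no value decreases. Since $D$ is unenvied, the allocation is EFX.
\end{proof}

\begin{theorem}\label{thm:demand}
If all valuations are monotone and have demand at most $k$, then there is an EFX allocation that donates at most $k$ items. It can be computed with $O(n^2m(m+1)^k)$ value queries, and in polynomial time for fixed $k$.
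\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reserve} to the empty allocation. Every executed exchange strictly raises some agent's value to her value for a set of at most $k$ items. There are at most $(m+1)^k$ such sets, so there are at most $n(m+1)^k+1$ rounds. By Claim~\ref{cl:find}, each round uses $O(nm)$ queries.
\end{proof}

In the three-agent instance of~\cite{counter} with no complete EFX allocation, the value of a bundle is determined by its best pair unless it contains a designated triple, which has maximum value. These valuations have demand at most three. Thus, for each $k\ge3$, the worst-case number of donations lies between $1$ and $k$.

\section{Nash welfare}\label{sec:nash}

As the introductory example shows, the last round may donate a valuable item. We control the loss by starting from an efficient allocation, which the output then dominates. We use the following result, which extends the additive guarantee of~\cite{CGH}.

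\begin{lemma}[Barman and Suzuki~\cite{BS}]\label{lem:bs}
For monotone subadditive valuations and any set $S$ of items, there is an EFX allocation $\X$ that uses only items of $S$ and satisfies $\nw(\X)\ge\frac12\opt(S)$.
\end{lemma}

\begin{theorem}\label{thm:nash}
Suppose that all valuations are subadditive and have demand at most $k$. Let $s$ be any agent, and let $R$ be a set of at most $k$ items with $v_s(R)=v_s(\M)$. There is an EFX allocation $\Z$ that donates at most $k$ items and satisfies
\[
\nw(\Z)\ge\tfrac12\,\opt(\M\setminus R).
\]
If, moreover, $m\ge n+k$ and $0<v_i(\M)\le\rho\, v_i(g)$ for all agents $i$ and items $g$, then
\[
\nw(\Z)\ge\tfrac12\,\rho^{-2k/n}\,\opt(\M).
\]
\end{theorem}
\begin{proof}
Let $\X$ be given by Lemma~\ref{lem:bs} for $S=\M\setminus R$. Then $R\subseteq D(\X)$, so
\[
v_s(D(\X))\ge v_s(R)=v_s(\M)\ge v_s(X_s).
\]
Lemma~\ref{lem:reserve} gives an EFX allocation $\Z$ that dominates $\X$ and donates at most $k$ items. This proves the first bound.

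For the second, take a complete allocation of Nash welfare $\opt(\M)$. Its bundles are nonempty, because $m\ge n$ and every item has positive value to every agent. Delete the items of $R$, which changes at most $k$ bundles. At least $n$ items remain. Hence, as long as some bundle is empty, we can move an item into it from a bundle with at least two items. At most $k$ such moves are needed.

In the end, at most $2k$ bundles have changed. Each of them is nonempty, and so retains at least a $1/\rho$ fraction of its owner's original value. Therefore $\opt(\M\setminus R)\ge\rho^{-2k/n}\opt(\M)$.
\end{proof}

The guarantee tends to $1/2$ whenever $k\log\rho=o(n)$. The lower-bound instance of~\cite{CGH} shows that this constant cannot be improved, even for $k=2$. It has $n-1$ large items, each worth $1$ to everyone. It also has one private item per agent, worth $1-\varepsilon$ to her and $\varepsilon/(2n)$ to the others. Let each agent value a bundle at the sum of its two best items, so that we may take $\rho=4n/\varepsilon$.

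The optimal Nash welfare is at least $((2-\varepsilon)^{n-1}(1-\varepsilon))^{1/n}$. In any allocation, some agent has no large item and has value less than $1$. EFX then forces every allocated large item to be alone in its bundle. All values, and hence the Nash welfare, are at most $1$.

\section{Additive valuations}\label{sec:additive}

For additive valuations, we bound the size of minimal envied sets by an averaging argument. Multiplying an agent's valuation by a positive constant affects neither EFX nor ratios of Nash welfare, so the following condition is stated up to such scaling.

\begin{definition}[Balanced instance]
An additive instance is \emph{$\gamma$-balanced} if the valuations can be scaled so that $v_i(g)\le1$ for all $i$ and $g$, and $\frac1n\sum_i v_i(g)\ge1/\gamma$ for every item $g$.
\end{definition}

An instance with all values in $[1,\gamma]$ is $\gamma$-balanced. The definition also allows zero and arbitrarily small values, as long as each item has enough value on average.

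\begin{claim}\label{cl:average}
In any allocation for a $\gamma$-balanced instance, every set of more than $\gamma m/n$ items is envied.
\end{claim}
\begin{proof}
For such a set $S$ and any allocation $\X$, the scaled valuations satisfy
\[
\sum_i v_i(S)\ge\frac{n|S|}{\gamma}>m\ge\sum_i v_i(X_i).
\]
Hence $v_i(S)>v_i(X_i)$ for some $i$.
\end{proof}

\begin{theorem}\label{thm:additive}
Let $k=\lfloor\gamma m/n\rfloor+1$. Every $\gamma$-balanced instance has an EFX allocation $\Z$ that donates at most $k$ items. If $m\ge n+k$, it can be chosen so that
\[
\nw(\Z)\ge\tfrac12\cdot4^{-k/(m-k)}\,\opt(\M).
\]
\end{theorem}
\begin{proof}
If $m<k$, the empty allocation proves the first assertion. Otherwise, let $R$ be any set of $k$ items, and let $\X$ be given by Lemma~\ref{lem:bs} for $\M\setminus R$. By Claim~\ref{cl:average}, $R$ is envied in $\X$, so we can run Algorithm~\ref{alg}. The same claim shows that a minimal envied set has at most $k$ items. By Theorem~\ref{thm:main}, the output $\Z$ is EFX, donates at most $k$ items, and satisfies $\nw(\Z)\ge\frac12\opt(\M\setminus R)$.

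For $m\ge n+k$, choose $R$ as follows. Start from a complete allocation of Nash welfare $\opt(\M)$. Repeat $k$ times: take a bundle with the most items, and move its owner's least valuable item in it to $R$.

Before each removal, more than $m-k\ge n$ items are allocated. The chosen bundle therefore has $\ell$ items, where $\ell\ge2$ and $\ell\ge(m-k)/n$. Its owner keeps at least the fraction
\[
1-\frac1\ell\ \ge\ 4^{-1/\ell}\ \ge\ 4^{-n/(m-k)}
\]
of her value. The first inequality holds because $4^{-x}$ is convex and equals $1-x$ at $x=0$ and $x=1/2$. Multiplying over the $k$ removals and taking the $n$-th root gives $\opt(\M\setminus R)\ge4^{-k/(m-k)}\opt(\M)$.
\end{proof}

When $m\ge n+k$ and $n>\gamma+1$, we have $k\le(\gamma+1)m/n$, and hence $k/(m-k)\le(\gamma+1)/(n-\gamma-1)$. For fixed $\gamma$, the guarantee is thus $1/2-O(1/n)$.

Balance deteriorates when items are wanted by few agents. If this happens for all items, a different argument applies.

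\begin{corollary}\label{cor:regular}
Suppose that the valuations are additive, that all nonzero item values lie in $[1,\rho]$, and that each item is valued positively by between $d$ and $\beta d$ agents, where $d\ge1$. Then there is an EFX allocation that donates at most $m\sqrt{\rho\beta/n}+1$ items.
\end{corollary}
\begin{proof}
The instance is $(\rho n/d)$-balanced, so Theorem~\ref{thm:additive} gives an allocation with at most $\rho m/d+1$ donations.

For a second allocation, note that some agent $s$ values at most $\beta dm/n$ items positively. Donate these items. Among the other agents and items, start from the empty allocation and execute exchanges of minimal envied sets until the unallocated set is unenvied. As in Lemma~\ref{lem:invariant}, this preserves EFX and terminates. Give the unallocated set to $s$. Nobody envies her, and she values every allocated item at zero, so the result is EFX.

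The smaller of $\rho m/d$ and $\beta dm/n$ is at most their geometric mean, $m\sqrt{\rho\beta/n}$.
\end{proof}

In particular, for fixed $\rho$ and $\beta$ and for $m=O(n)$, exact EFX needs only $O(\sqrt n)$ donations, regardless of $d$.

\section{Discussion and Open Problems}\label{sec:open}

The main question left open is whether $o(n)$ donations suffice for exact EFX in every instance, even an additive one. By Theorem~\ref{thm:main}, it would be enough to find a sequence of exchanges whose last envied set has $o(n)$ items. We do not know how to arrange this when some agents can exceed their current value only by combining many small items.

For demand $k\ge3$, the worst-case number of donations is between $1$ and $k$, and its true order is unknown. We know of no instance, of any demand, that requires two donations.

Finally, our donated set may be envied, although none of its proper subsets is. The allocation of~\cite{CKMS} has an unenvied donated set, but may donate up to $n-1$ items. It would be interesting to obtain both properties at once for bounded demand: a donated set that nobody envies and whose size is independent of $n$.

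\end{document}
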